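\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\kf}{\mathfrak{k}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Continuous families of Einstein metrics\\[.2cm] on flag supermanifolds}\\[1cm]
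{\large\bf Abstract}
\end{center}
This paper shows that the finiteness conjecture for homogeneous Einstein metrics fails on supermanifolds even when the Einstein constant is nonzero. First, we compute the Ricci curvature of flag supermanifolds of $\SU(m|n)$ with any number of circled nodes and blocks of nonzero superdimension. Next, we develop a procedure for assembling solutions of the Einstein equation from smaller pieces. For all sufficiently large $m$ and $n$, it produces a flag supermanifold of $\SU(m|n)$ with a continuous family of positive Einstein metrics that share one nonzero Einstein constant. Each homothety class meets the family in a finite set, and the number of parameters grows linearly with $\min(m,n)$. The continuous families previously found on flag supermanifolds are Ricci-flat and have one parameter up to scaling.

\tableofcontents

\section{Introduction}

On a homogeneous space $G/K$, the Einstein equation
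\begin{equation}\label{eq:Ein}
 \Ric(g)=cg
\end{equation}
for an invariant metric is a system of algebraic equations. When $G$ is compact and the isotropy summands are pairwise inequivalent, B\"ohm, Wang and Ziller~\cite{BWZ04} conjectured that this system has finitely many solutions up to scaling. Partial results have been obtained by means of Newton polytopes; see Graev~\cite{Gra12} and Bettiol and Friedman~\cite{BF25}. The conjecture is a statement about the case $c>0$, since compact homogeneous Einstein manifolds with $c\leq0$ are flat~\cite{Bes87}.

Zhang, Gould, Pulemotov and Rasmussen~\cite{ZGPR24} extended the subject to homogeneous superspaces. They derived curvature formulas and classified the invariant Einstein metrics on the flag supermanifolds obtained by circling one or two nodes in the Dynkin diagram of $\SU(m|n)$. A few of these spaces carry a curve of solutions up to scaling, so the conjecture does not carry over verbatim. However, all the metrics on these curves are Ricci-flat. For $c\neq0$, the classification gives at most four solutions up to scaling, in agreement with the classical expectation. The same paper shows that all left-invariant metrics on $\SL(1|1)$ are Einstein with $c\ne0$, but there the isotropy is trivial, and metrics with equal $c$ differ by an automorphism of the Lie superalgebra. More recently, An, Yan and Zhang~\cite{AYZ25} constructed naturally reductive Einstein metrics on basic classical Lie supergroups. As far as we know, these works leave open whether the conjecture survives in supergeometry for $c\neq0$, the case that corresponds to the classical problem.

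We show that it does not. Our main result, Theorem~\ref{thm:main}, states that for every $d\geq1$ and all $m,n>4116(d+362)$, some flag supermanifold of $\SU(m|n)$ carries a $d$-parameter family of positive invariant metrics satisfying~\eqref{eq:Ein} with one and the same $c\neq0$. The isotropy summands are pairwise inequivalent and have nonzero superdimensions, and each member of the family is homothetic to only finitely many others. For $m>n$, one may take $c=1$ and an ordinary compact Lie group as $K$. The coefficients of the metrics with respect to the negative of the Killing form are then positive, as in the classical conjecture. Both signs of $c$ occur if $m=n$ and, more generally, if $\min(m,n)$ is large compared with $|m-n|$. We also obtain Ricci-flat families with arbitrarily many parameters.

The construction is elementary. The Einstein equation on a flag supermanifold involves a symmetric matrix with no diagonal entries. We find two clusters of blocks, one of positive and one of negative superdimension, that behave like single blocks with a diagonal entry. Once the diagonal is available, the equation follows from two identities between matrix products. We solve these with a matrix whose pattern is given by the Fano plane, and the solution contains free parameters. The result has total superdimension zero. To reach $m\neq n$, we attach it to a flag supermanifold with two or four blocks.

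The paper is organised as follows. Section~\ref{sec:flag} treats the Ricci curvature and the isometries of flag supermanifolds. In Section~\ref{sec:conf}, we describe how solutions can be assembled. Section~\ref{sec:fam} contains the construction of the families, the main theorem, and a discussion of what remains open.

\subsubsection*{Notation}

We follow the conventions of~\cite{ZGPR24}, including the sign of the Ricci curvature, and refer to~\cite{Goe08} for Riemannian supergeometry. The symbol $\R^+$ stands for the positive reals, and $[v]$ for the parity of $v$. We set $Q(X,Y)=-\Str(XY)$ and
\[
 \Phi(x;y,z)=\frac{x^2-y^2-z^2}{yz}.
\]

\section{Flag supermanifolds}\label{sec:flag}

\subsection{Circled Dynkin diagrams}\label{sec:dyn}

Let $G=\SU(m|n)$, where $m,n\geq1$ and $(m,n)\neq(2,2)$. Circling $k-1$ nodes of the distinguished Dynkin diagram divides the standard basis of $\C^{m|n}$ into $k$ consecutive sets. Their spans $V_1,\dots,V_k$ are called the \emph{blocks}. The flag supermanifold is $M=G/K$, where $K$ is the connected subsupergroup whose Lie superalgebra $\kf$ consists of the block-diagonal elements of $\mathfrak{su}(m|n)$; see~\cite[Section~4.1]{ZGPR24}. We write
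\[
 w_i=\sdim V_i,\qquad N=m-n=w_1+\dots+w_k,
\]
and call the $w_i$ the \emph{weights}. We assume throughout this section that $k\geq3$ and that all weights are nonzero.

Up to order, every list of at least three nonzero integers containing both signs arises in this way, provided that the resulting $(m,n)$ differs from $(2,2)$. Indeed, place the positive weights first, and use blocks of dimension $w_i|0$ for these and $0|(-w_i)$ for the others. In this case, $K$ is an ordinary compact Lie group. For any $e\geq0$, we may also enlarge the last even block from $w_i|0$ to $(w_i+e)|e$. This \emph{padding} increases $m$ and $n$ by $e$ and leaves the weights unchanged.

The $Q$-orthogonal complement of $\kf$ is
\[
 \mf=\bigoplus_{i<j}\mf_{ij},\qquad \mf_{ij}^{\C}=\Hom(V_i,V_j)\oplus\Hom(V_j,V_i),\qquad \sdim\mf_{ij}=2w_iw_j.
\]
The $\kf^{\C}$-modules $\Hom(V_i,V_j)$, $i\neq j$, are irreducible. They are pairwise inequivalent because they involve disjoint sets of roots. Conjugation interchanges the two summands of $\mf_{ij}^{\C}$, so the $\mf_{ij}$ are irreducible and pairwise inequivalent. The invariant metrics on $M$ and their Ricci curvatures therefore have the form
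\[
 g=\sum_{i<j}x_{ij}Q|_{\mf_{ij}},\qquad \Ric(g)=\sum_{i<j}r_{ij}Q|_{\mf_{ij}},
\]
with $x_{ij}\neq0$. We put $x_{ji}=x_{ij}$. As in~\cite{ZGPR24}, the metric is \emph{positive} if all $x_{ij}>0$.

\subsection{Ricci curvature}

We use the following result from~\cite[Section~3.6]{ZGPR24}. Let $G$ be connected, with Lie superalgebra a compact real form of a basic classical Lie superalgebra and Killing form $-bQ$, and let $K$ be closed and connected. Suppose $\mf=\bigoplus\mf_A$ is a $Q$-orthogonal decomposition into pairwise inequivalent irreducible summands. If $d_A=\sdim\mf_A\neq0$, then the Ricci coefficient of the metric $\sum x_AQ|_{\mf_A}$ on $\mf_A$ is
\begin{equation}\label{eq:cited}
 r_A=\frac b2+\sum_{B,C}\frac{[ABC]}{4d_A}\Big(\frac{x_A^2}{x_Bx_C}-\frac{2x_B}{x_C}\Big).
\end{equation}
The structure constants are symmetric in their three indices and satisfy
\begin{equation}\label{eq:str}
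 [ABC]=-\sum_\alpha(-1)^{[e_\alpha]}\Str_{\mf_B}\big(\ad_{\mf_B}(e_\alpha)\ad_{\mf_C}(\bar e_\alpha)\big).
\end{equation}
Here $\{e_\alpha\}$ is a homogeneous basis of $\mf_A$, the dual basis is defined by $Q(e_\alpha,\bar e_\beta)=\delta_{\alpha\beta}$, and $\ad_{\mf_B}(X)$ is $\ad(X)$ followed by the projection onto $\mf_B$. In our setting, $b=2N$. If $m=n$, we apply these formulas after dividing $\mathfrak{su}(n|n)$ and $\kf$ by the centre of $\mathfrak{su}(n|n)$, which affects neither $M$ nor $\mf$.

\begin{proposition}\label{prop:Ric}
For any number of circled nodes,
\begin{equation}\label{eq:Ric}
 2r_{ij}=2N+\sum_{l\neq i,j}w_l\,\Phi(x_{ij};x_{il},x_{jl}).
\end{equation}
\end{proposition}

\begin{proof}
The commutation relations of the matrix units show that $[ABC]$ vanishes unless $A,B,C$ are the three pairs in a set $\{i,j,l\}$. Take $A=ij$, $B=il$ and $C=jl$. The sum in~\eqref{eq:str} does not depend on the homogeneous basis, so we may complexify and use matrix units. Since $\bar E_{ab}=-(-1)^{[a]}E_{ba}$, the constant $[ABC]$ is the supertrace over $\mf_{il}^{\C}$ of
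\[
 \Omega=\sum_{a,b}(-1)^{[b]}\ad(E_{ab})\ad(E_{ba}),
\]
where one of the indices $a,b$ belongs to $V_i$ and the other to $V_j$. Let $p$ be an index of $V_i$ and $e$ an index of $V_l$. Only the terms with $a=p$ act nontrivially on $E_{pe}$, and each multiplies it by $(-1)^{[b]}$. Only the terms with $b=p$ act nontrivially on $E_{ep}$, and each multiplies it by $(-1)^{[b]}(-1)^{[a]+[b]}=(-1)^{[a]}$. Thus $\Omega$ acts as the scalar $w_j$, and $[ABC]=2w_iw_jw_l$. Substituting this and $d_A=2w_iw_j$ into~\eqref{eq:cited} gives~\eqref{eq:Ric}.
\end{proof}

Formula~\eqref{eq:Ric} is the classical one (see~\cite{Arv93}) with superdimensions in place of dimensions. This dependence on superdimensions alone is in line with the cohomological reduction of sigma models in~\cite{CCMS10}. In particular, the order of the blocks plays no role.

The classical description of invariant K\"ahler--Einstein metrics~\cite{AP86,Arv93} has the following counterpart. For $k=3$, it recovers the solutions (S1)--(S3) and the Ricci-flat families in~\cite[Section~4.4]{ZGPR24}.

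\begin{proposition}\label{prop:KE}
Number the blocks in any order, and set $\theta_i=2(w_1+\dots+w_{i-1})+w_i$. Let $\tau_1,\dots,\tau_k$ be distinct reals, and let $x_{ij}=\tau_j-\tau_i$ for $i<j$. Then $r_{ij}=\theta_j-\theta_i$ for $i<j$. Consequently, the following holds.
\begin{itemize}
\item If the $\theta_i$ are distinct, then $M$ admits an invariant Einstein metric with $c=1$.
\item If $w_i=(-1)^{i-1}w_1$ for all $i$, then $M$ admits a family of positive Ricci-flat metrics with $k-2$ parameters up to scaling.
\end{itemize}
\end{proposition}

\begin{proof}
The value of $\Phi(x_{ij};x_{il},x_{jl})$ is $2$ if $i<l<j$, and $-2$ if $l<i$ or $l>j$. Hence $r_{ij}=w_i+2\sum_{i<l<j}w_l+w_j=\theta_j-\theta_i$. For the first claim, take $\tau_i=\theta_i$. In the second, all $\theta_i$ coincide, and we take any increasing sequence $\tau_i$.
\end{proof}

\subsection{Isometries}

The reduced manifold of $M$ is a product $M_+\times M_-$ of flag manifolds of $\SU(m)$ and $\SU(n)$. A positive invariant metric $g$ induces on it a metric $g_+\oplus(-g_-)$, with $g_\pm$ Riemannian. The coefficients of $g_+$ are the $x_{ij}$ for which both $V_i$ and $V_j$ have nonzero even parts.

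\begin{lemma}\label{lem:iso}
As $g$ ranges over the positive invariant metrics in one isometry class, $g_+$ takes finitely many values.
\end{lemma}

\begin{proof}
An isometry of Riemannian supermanifolds induces an isometry of the reduced manifolds. The spaces $M_\pm$ have positive Euler characteristic, so their holonomy groups fix no nonzero vectors. Averaging over the closures of these groups shows that every holonomy-invariant subspace of $TM_+\oplus TM_-$ is the sum of its intersections with the two summands. Thus $TM_+$ is the largest invariant subspace on which the metric is positive definite. It follows that all the manifolds $(M_+,g_+)$ in question are isometric to one compact Riemannian manifold $Y$.

Each such isometry gives a homomorphism from $\SU(m)$ to the compact Lie group of isometries of $Y$. As $\SU(m)$ is compact and semisimple, there are finitely many such homomorphisms up to conjugacy. Two metrics that give conjugate homomorphisms differ by an $\SU(m)$-equivariant diffeomorphism of $M_+$. These diffeomorphisms form a finite group, because the isotropy group has maximal rank.
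\end{proof}

\section{Configurations}\label{sec:conf}

It is convenient to study~\eqref{eq:Ric} with real weights, zero included.

\begin{definition}
A \emph{configuration} is a finite set $I$ with weights $w_i\in\R$ and coefficients $x_{ij}=x_{ji}>0$ for $i\neq j$. Its \emph{total weight} is $N=\sum_iw_i$, and we set
\[
 R_{ij}=2N+\sum_{l\neq i,j}w_l\,\Phi(x_{ij};x_{il},x_{jl}).
\]
It is \emph{$\lambda$-Einstein} if $R_{ij}=\lambda x_{ij}$ for all $i\neq j$. It is \emph{balanced with row sum $\kappa$} if $\sum_{l\neq i}w_lx_{il}=\kappa$ for all $i$.
\end{definition}

A singleton is balanced with row sum $0$. By Proposition~\ref{prop:Ric}, a $\lambda$-Einstein configuration gives a positive Einstein metric with $c=\lambda/2$ on every flag supermanifold with the same weights. For $\varepsilon\neq0$ and $\sigma>0$, rescaling has the effect
\begin{equation}\label{eq:scale}
 (w,x)\mapsto(\varepsilon w,\sigma x),\qquad R_{ij}\mapsto\varepsilon R_{ij},\qquad
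 \lambda\mapsto\varepsilon\lambda/\sigma,\qquad \kappa\mapsto\varepsilon\sigma\kappa.
\end{equation}

\subsection{Substitution}

Let $P$ be a configuration with weights $s_p$ and coefficients $y_{pr}$. For each $p\in P$, let $I_p$ be a balanced configuration with total weight $s_p$ and row sum $\kappa_p$. We \emph{substitute} the $I_p$ into $P$ by forming their disjoint union and putting $x_{ij}=y_{pr}$ for $i\in I_p$, $j\in I_r$, $p\neq r$. The next lemma is an algebraic version of O'Neill's formulas for a submersion with totally geodesic fibres~\cite[Chapter~9]{Bes87}. Superscripts indicate the configuration in which $R$ is computed.

\begin{lemma}\label{lem:sub}
The resulting configuration satisfies
\begin{align}
 R_{ij}&=R^P_{pr}-\frac{\kappa_p+\kappa_r}{y_{pr}}, && i\in I_p,\ j\in I_r,\ p\neq r,\label{eq:cross}\\
 R_{ij}&=R^{I_p}_{ij}+x_{ij}^2\sum_{r\neq p}\frac{s_r}{y_{pr}^2}, && i,j\in I_p,\ i\ne j.\label{eq:inner}
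\end{align}
\end{lemma}

\begin{proof}
In~\eqref{eq:cross}, an index $l\in I_p\setminus\{i\}$ contributes $w_l\Phi(y_{pr};x_{il},y_{pr})=-w_lx_{il}/y_{pr}$, and similarly for $l\in I_r\setminus\{j\}$. The remaining terms add up to $R^P_{pr}$. In~\eqref{eq:inner}, a part $I_r$ with $r\neq p$ contributes $s_r(x_{ij}^2/y_{pr}^2-2)$ to the sum over $l$ and $2s_r$ to $2N$.
\end{proof}

\subsection{Cells}

\begin{definition}
A \emph{cell} of \emph{size} $u>0$ and \emph{charge} $q$ is a balanced configuration with total weight $qu$ and row sum $qu^2$ such that
\begin{equation}\label{eq:cell}
 R_{ij}+\frac{1-q}{u}\,x_{ij}^2=x_{ij},\qquad i\neq j.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cell}
For every $u>0$, there exist
\begin{itemize}
\item a cell of size $u$ and charge $1$, with two weights $u/2$;
\item a cell of size $u$ and charge $-\frac1{14}$, with forty-two weights $-u/84$ and three weights $u/7$.
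\end{itemize}
\end{lemma}

\begin{proof}
For the first cell, take $x_{12}=2u$. The row sum is $u^2$, and $R_{12}=2u$.

For the second, start with six parts. Three are singletons of weight $12$. Each of the other three consists of fourteen indices of weight $-1$, with all coefficients equal to $2$; such a part has total weight $-14$, row sum $-26$, and $R^{I_p}_{ij}=-28+12=-16$. Substitute the parts into a six-element configuration $P$ with all $y_{pr}=1$. The total weight is $N=-6$, and $s_p-\kappa_p=12$ for every part. Hence the result is balanced, with row sum $N-s_p+\kappa_p=-18$.

Since $R^P_{pr}=N+s_p+s_r$, Lemma~\ref{lem:sub} gives $R_{ij}=-6+24=18$ between different parts, where $x_{ij}=1$. Within a part, where $x_{ij}=2$, it gives $R_{ij}=-16+4\cdot8=16$. In both cases,
\[
 R_{ij}+10x_{ij}^2=28x_{ij}.
\]
Now apply~\eqref{eq:scale} with $\varepsilon=u/84$ and $\sigma=u/3$. The total weight becomes $-u/14$, the row sum becomes $-u^2/14$, and the last equation becomes $R_{ij}+\frac{15}{14u}x_{ij}^2=x_{ij}$.
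\end{proof}

\subsection{Kernels}

Cells allow us to work with matrices that have diagonal entries. Every $q\in\frac1{14}\Z$ can be written as
\begin{equation}\label{eq:split}
 q=a-\frac b{14},
\end{equation}
with non-negative integers $a,b$ that are not both zero. We take $a=\max(0,\lceil q\rceil)$ if $q\neq0$, and $(a,b)=(1,14)$ if $q=0$.

\begin{proposition}\label{prop:ker}
Let $P$ be a finite set with charges $q_p\in\frac1{14}\Z$, let $X:P\times P\to\R^+$ be symmetric, and put $s_p=q_pX_{pp}$. Suppose that, for all $p,r\in P$, equal or not,
\begin{equation}\label{eq:ker}
 \sum_{l\in P}\frac{s_l}{X_{pl}X_{lr}}=\frac1{X_{pr}},\qquad
 \sum_{l\in P}s_l\frac{X_{pl}}{X_{lr}}=0,\qquad
 \sum_{l\in P}s_lX_{pl}=\kappa.
\end{equation}
Replace each $p$ by $a$ cells of charge $1$ and $b$ cells of charge $-\frac1{14}$, all of size $X_{pp}$, where $a,b$ are given by~\eqref{eq:split} for $q_p$. Between two distinct cells arising from $p$ and $r$, use the coefficient $X_{pr}$. The resulting configuration is $1$-Einstein, has total weight $0$, and is balanced with row sum $\kappa$.
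\end{proposition}

\begin{proof}
Conditions~\eqref{eq:ker} are preserved when a point is replaced by several copies whose charges have the same sum. We may thus assume that each point is replaced by one cell. The second condition with $p=r$ says that $\sum_ls_l=0$. The cell at $p$ has row sum $\kappa_p=s_pX_{pp}$, so the third condition says that the whole configuration is balanced with row sum $\kappa$.

Let $p\neq r$. Since $s_p\Phi(X_{pr};X_{pp},X_{pr})=-\kappa_p/X_{pr}$, the correction in~\eqref{eq:cross} supplies precisely the terms $l=p$ and $l=r$ that are absent from $R^P_{pr}$. For $i$ in the cell at $p$ and $j$ in the cell at $r$, the first two conditions therefore give
\[
 R_{ij}=\sum_{l\in P}s_l\Big(\frac{X_{pr}^2}{X_{pl}X_{lr}}-\frac{X_{pl}}{X_{lr}}-\frac{X_{rl}}{X_{lp}}\Big)=X_{pr}=x_{ij}.
\]
Finally, the first condition with $p=r$ yields
\[
 \sum_{l\neq p}\frac{s_l}{X_{pl}^2}=\frac1{X_{pp}}-\frac{s_p}{X_{pp}^2}=\frac{1-q_p}{X_{pp}}.
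\]
By~\eqref{eq:inner} and~\eqref{eq:cell}, the equation $R_{ij}=x_{ij}$ also holds within each cell.
\end{proof}

\section{Continuous families}\label{sec:fam}

Throughout this section, we fix $d\geq1$ and set
\[
 D=4116(d+362),\qquad S=\diag\big(2,-\tfrac12,-\tfrac12\big).
\]
The rows and columns of $3\times3$ matrices are labelled $0,1,2$.

\subsection{A moment problem}

\begin{lemma}\label{lem:mom}
There exist a finite set $H$, charges $q:H\to\frac1{14}\Z$ and a function $\mu:H\to\{\frac17,\dots,\frac67\}$ with the following property. For all $\kappa\in\R$ and $t\in(\R^+)^d$, there is a function $\nu:H\to\R^+$ such that, with
\[
 f_0=\mu,\qquad f_1=\nu,\qquad f_2=2(1-\mu),\qquad \langle f\rangle=\sum_{h\in H}q(h)\mu(h)^2f(h),
\]
we have, for all $i,j\in\{0,1,2\}$,
\begin{equation}\label{eq:mom}
 \Big\langle\frac1{f_if_j}\Big\rangle=S_{ij},\qquad \Big\langle\frac{f_i}{f_j}\Big\rangle=0,\qquad
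 \langle f_0\rangle=\langle f_2\rangle=0,\qquad\langle f_1\rangle=\kappa.
\end{equation}
The numbers $t_1,\dots,t_d$ are values of $\nu$, and its remaining values do not depend on $t$.
\end{lemma}

\begin{proof}
The set $H$ is the union of a core and several groups. On each group, $\mu$ is constant and the charges add up to zero. For a subset $Z\subseteq H$, write $\langle f\rangle_Z$ for the corresponding part of the sum.

\emph{The core} $Z_0$ has six points, with $\nu=1$ and
\[
 \mu=\frac j7,\qquad q=2(-1)^{j+1}\binom7j\Big(1-\frac j7\Big)^2,\qquad j=1,\dots,6.
\]
Explicitly, the charges are $\frac{72}7,-\frac{150}7,\frac{160}7,-\frac{90}7,\frac{24}7,-\frac27$. The seventh finite difference of a polynomial of degree at most six vanishes. Hence, whenever $\varphi(\mu)=\mu^2(1-\mu)^2\psi(\mu)$ is such a polynomial,
\[
 \langle\psi\rangle_{Z_0}=2\sum_{j=1}^6(-1)^{j+1}\binom7j\varphi\Big(\frac j7\Big)=2\varphi(0)-2\varphi(1).
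\]
It follows that
\[
 \langle f_0^{-2}\rangle_{Z_0}=2,\qquad \langle f_2^{-2}\rangle_{Z_0}=-\tfrac12,\qquad
 \langle\psi\rangle_{Z_0}=0\quad\text{for }\psi\in W:=\operatorname{span}\Big\{1,\mu,\frac1\mu,\frac1{1-\mu}\Big\}.
\]
The functions $1$, $f_0$, $f_2$, $f_0/f_2$, $f_2/f_0$ and $1/(f_0f_2)$ belong to $W$. The groups contribute nothing to the sum of a function of $\mu$ alone, so all the conditions in~\eqref{eq:mom} that do not involve $\nu$ hold. The other conditions follow from
\begin{gather}
 \langle\nu^{-2}\rangle=-\tfrac12,\qquad\langle\psi/\nu\rangle=0\quad(\psi\in W),\label{eq:nu1}\\
 \langle\nu\rangle=\kappa,\qquad\langle\nu/\mu\rangle=\langle\nu/(1-\mu)\rangle=0.\label{eq:nu2}
\end{gather}
The core contributes zero to each of these sums.

\emph{The group} $A$ has $\mu=\frac17$ and four points, with charges $1,1,-1,-1$ and with $1/\nu$ equal to $7,7,\frac72,\frac{21}2$, respectively. Then $\langle\nu^{-1}\rangle_A=0$ and $\langle\nu^{-2}\rangle_A=-\frac12$.

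\emph{The groups} $B_j$, $j=1,2,3$, have $\mu=j/7$, three points of charge $1$ and three points of charge $-1$. Let $1/\nu$ take the values $z,5z,6z$ on the first three points and $2z,3z,7z$ on the others, where $z>0$. The two triples have equal sums and equal sums of squares (a classical Prouhet--Tarry--Escott pair), so
\[
 \langle\nu^{-1}\rangle_{B_j}=\langle\nu^{-2}\rangle_{B_j}=0,\qquad \langle\nu\rangle_{B_j}=\frac{41\mu^2}{105z}.
\]
By varying $z$, interchanging the triples, or using the same triple twice, we can give $\langle\nu\rangle_{B_j}$ any real value while keeping the other two sums zero. Now~\eqref{eq:nu1} holds, and~\eqref{eq:nu2} is a system of three linear equations for the numbers $\langle\nu\rangle_{B_j}$. Its matrix consists of the values of $1$, $1/\mu$ and $1/(1-\mu)$ at $\frac17,\frac27,\frac37$. It is invertible because, after multiplication by $\mu(1-\mu)$, these functions form a basis of the polynomials of degree at most two. Thus~\eqref{eq:nu2} can be satisfied.

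\emph{The groups} $C_1,\dots,C_d$ are single points, with charge $0$, $\mu=\frac17$ and $\nu=t_1,\dots,t_d$, respectively. They contribute to none of the sums.
\end{proof}

\subsection{Total superdimension zero}

\begin{proposition}\label{prop:zero}
For each choice of sign $\pm$, there is a list of nonzero integers, whose positive entries add up to $D$ and whose negative entries add up to $-D$, with the following property. For all $\lambda$ with $\pm\lambda>0$ and all $\kappa\in\R$, there is a smooth family of configurations $F_t$, $t\in(\R^+)^d$, with these weights that are $\lambda$-Einstein and balanced with row sum $\kappa$. Moreover, for each $a=1,\dots,d$, some coefficient $x_{ij}$ with $w_i,w_j>0$ is a fixed positive multiple of $t_a$.
\end{proposition}

\begin{proof}
Set
\[
 \Gamma=\begin{pmatrix}1&1&1\\1&0&2\\1&2&0\end{pmatrix},\qquad (\delta_0,\delta_1,\delta_2)=(0,1,3).
\]
Direct multiplication shows that $\Gamma S\Gamma=\Gamma$. The six differences $\delta_i-\delta_j$ with $i\neq j$ are the six nonzero residues modulo $7$; the translates of $\{0,1,3\}$ are the lines of the Fano plane. Consequently, for all $\alpha,\beta\in\Z/7\Z$, there is exactly one pair $(i,j)$ such that
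\begin{equation}\label{eq:fano}
 \alpha-\delta_i=\beta-\delta_j,\qquad\Gamma_{ij}\neq0.
\end{equation}
For $\alpha=\beta$, this pair is $(0,0)$.

Take $H$ and $f_0,f_1,f_2$ from Lemma~\ref{lem:mom}. Let $P=\Z/7\Z\times H$, and give $(\alpha,h)$ the charge $q(h)$. For $p=(\alpha,h)$ and $r=(\beta,h')$, define
\[
 X_{pr}=\frac{f_i(h)f_j(h')}{\Gamma_{ij}},
\]
with $(i,j)$ as in~\eqref{eq:fano}. Then $X$ is positive and symmetric, $X_{pp}=\mu(h)^2$, and $s_p=q(h)\mu(h)^2$. We verify~\eqref{eq:ker}.

Writing $\chi(\cdot)$ for the indicator of a condition, we have
\[
 \frac1{X_{pr}}=\sum_{i,j}\chi(\alpha-\delta_i=\beta-\delta_j)\frac{\Gamma_{ij}}{f_i(h)f_j(h')}.
\]
Use this formula for both factors in the first sum of~\eqref{eq:ker}, with $l=(\gamma,h'')$, and sum over $h''$ by means of~\eqref{eq:mom}. The result is
\[
 \sum_\gamma\sum_{i,e,e',j}\chi(\alpha-\delta_i=\gamma-\delta_e)\,\chi(\gamma-\delta_{e'}=\beta-\delta_j)\,
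 \frac{\Gamma_{ie}S_{ee'}\Gamma_{e'j}}{f_i(h)f_j(h')}.
\]
As $S$ is diagonal, only $e=e'$ contributes. Summing over $\gamma$ then leaves
\[
 \sum_{i,j}\chi(\alpha-\delta_i=\beta-\delta_j)\frac{(\Gamma S\Gamma)_{ij}}{f_i(h)f_j(h')}=\frac1{X_{pr}}.
\]
In the second sum of~\eqref{eq:ker}, the terms with a fixed $\gamma$ add up to a multiple of some $\langle f_e/f_{e'}\rangle$, which is zero. In the third sum, each pair $(i,e)$ with $\Gamma_{ie}\neq0$ occurs for exactly one $\gamma$, so
\[
 \sum_ls_lX_{pl}=\sum_{\Gamma_{ie}\neq0}\frac{f_i(h)\langle f_e\rangle}{\Gamma_{ie}}
 =\kappa\Big(f_0(h)+\frac{f_2(h)}2\Big)=\kappa.
\]

Proposition~\ref{prop:ker} now gives balanced $1$-Einstein configurations with arbitrary row sum. Their weights depend only on $q$ and $\mu$, and not on $\kappa$ or $t$. Multiply all the weights by $4116=84\cdot49$. A cell of size $j^2/49$ then has two weights $42j^2$ if its charge is $1$. Otherwise, it has forty-two weights $-j^2$ and three weights $12j^2$.

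The numbers $b$ in~\eqref{eq:split} are $10,300,2,180,8,4$ for the core points, $0$ for a point of charge $1$, and $14$ for a point of charge $0$ or $-1$. The sum of $j^2b$ over $H$ is thus $4452+28+588+14d$, with the four terms coming from the core, $A$, the $B_j$ and the $C_a$. The negative weights add up to
\[
 -7\cdot42\,(5068+14d)=-D,
\]
and the positive ones to $D$, since the total weight is zero. Rescaling by~\eqref{eq:scale} with $\varepsilon=\pm1$ produces any $\lambda$ of the required sign, and the row sum remains arbitrary.

Finally, let $h_1$ be the core point with $\mu=\frac17$. The value of $X$ between $(1,C_a)$ and $(0,h_1)$ is $t_a/7$. Each of these two points gives rise to a cell of charge $-\frac1{14}$, and such a cell has weights of both signs. This proves the last claim.
\end{proof}

\subsection{Nonzero total superdimension}

We will attach the configurations $F_t$ to a small configuration of total weight $N\neq0$. This is where the freedom to prescribe the row sum is needed.

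\begin{definition}
Let $J$ be a $\lambda$-Einstein configuration of total weight $N$. An \emph{attachment} to $J$ consists of numbers $y_j>0$, $j\in J$, such that $\sum_jw_j/y_j^2=0$ and
\begin{equation}\label{eq:att}
 K_j:=y_j\Big(2N+\sum_{l\neq j}w_l\,\Phi(y_j;y_l,x_{jl})-\lambda y_j\Big)
\end{equation}
takes the same value $\kappa$ for all $j$.
\end{definition}

\begin{lemma}\label{lem:att}
Given such an attachment, let $F$ be a $\lambda$-Einstein configuration of total weight $0$ that is balanced with row sum $\kappa$. Then $F\sqcup J$, with $x_{ij}=y_j$ for $i\in F$ and $j\in J$, is $\lambda$-Einstein.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sub}, with $F$ as one part and the elements of $J$ as the others. Within $J$, the quantities $R_{jl}$ do not change, because $F$ has total weight $0$. Within $F$, they do not change by~\eqref{eq:inner} and $\sum_jw_j/y_j^2=0$. For $i\in F$ and $j\in J$, formulas~\eqref{eq:cross} and~\eqref{eq:att} give $R_{ij}=(K_j/y_j+\lambda y_j)-\kappa/y_j=\lambda y_j$.
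\end{proof}

\begin{lemma}\label{lem:base}
There exist $\lambda$-Einstein configurations with attachments in each of the following cases:
\begin{enumerate}
\item[\rm(i)] the weights are $a,-b$, where $a,b>0$ are distinct, and $\lambda=2(a-b)$;
\item[\rm(ii)] the weights are $N,N,N,-2N$, where $N\neq0$, and $\lambda=-3N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), take the only coefficient to be $1$. In case (ii), multiplying the weights by a constant multiplies $\lambda$ and all $K_j$ by that constant, so we may assume $N=1$. Take the coefficients between the three indices of weight $1$ to be $\frac52$, and the others to be $1$. These three indices form a balanced part with row sum $5$ and $R^{I_p}_{ij}=5$. By Lemma~\ref{lem:sub}, $R_{ij}=5-2\cdot\frac{25}4=-3\cdot\frac52$ within this part, and $R_{ij}=2-5=-3$ for the other pairs. The configuration is thus $(-3)$-Einstein.

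In both cases, we have a balanced part of total weight $a>0$ and row sum $\kappa_1$, joined with coefficient $1$ to a singleton of weight $-b<0$, and $N=a-b$. Here $\kappa_1=0$ in (i), while $(a,b,\kappa_1)=(3,2,5)$ in (ii). For $z>0$, put $y_j=y_1:=z\sqrt a$ on the first part and $y_j=y_2:=z\sqrt b$ on the singleton. Then $\sum_jw_j/y_j^2=0$, and~\eqref{eq:att} takes the two values
\begin{align*}
 K_1&=2Ny_1-\lambda y_1^2-\kappa_1-\sqrt{ab}\,(Nz^2-1),\\
 K_2&=2Ny_2-\lambda y_2^2-\sqrt{ab}\,(Nz^2+1).
\end{align*}
Their difference is
\[
 K_1-K_2=-\lambda Nz^2+2N(\sqrt a-\sqrt b)\,z+2\sqrt{ab}-\kappa_1.
\]
In (i), the leading coefficient is $-2N^2<0$ and the constant term is $2\sqrt{ab}>0$. In (ii), the leading coefficient is $3$ and the constant term is $2\sqrt6-5<0$. In either case, there is a positive root.
\end{proof}

\subsection{Main result}

We call two metrics \emph{homothetic} if one is isometric to a nonzero constant multiple of the other.

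\begin{theorem}\label{thm:main}
Let $d\geq1$, $D=4116(d+362)$, $m,n>D$ and $c\neq0$. Suppose that
\begin{equation}\label{eq:hyp}
 c(m-n)\geq0\qquad\text{or}\qquad\min(m,n)\geq D+2|m-n|.
\end{equation}
Then there exist a flag supermanifold $M=\SU(m|n)/K$, whose isotropy summands are pairwise inequivalent and have nonzero superdimensions, and a smooth injective family $g_t$, $t\in(\R^+)^d$, of positive invariant metrics on $M$ such that
\[
 \Ric(g_t)=cg_t\qquad\text{for all }t.
\]
Each $g_t$ is homothetic to only finitely many members of the family. If $c(m-n)>0$, then $K$ can be chosen to be an ordinary compact Lie group.
\end{theorem}

\begin{proof}
Put $N=m-n$. In each of three cases, we produce a family of $\lambda$-Einstein configurations with fixed nonzero integer weights and $\lambda c>0$. We realise the weights by a flag supermanifold as in Section~\ref{sec:dyn}.

If $N=0$, take the family $F_t$ from Proposition~\ref{prop:zero} with $\lambda=2c$ and $\kappa=0$. Padding by $m-D$ gives a flag supermanifold of $\SU(m|m)$.

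If $cN>0$, let $J$ be given by Lemma~\ref{lem:base}(i) with $a=m-D$ and $b=n-D$, so that $\lambda=2N$. Choose $F_t$ with the same $\lambda$ and with the row sum determined by the attachment. By Lemma~\ref{lem:att}, $F_t\sqcup J$ is $\lambda$-Einstein. Its positive weights add up to $m$ and its negative weights to $-n$. No padding is needed, and $K$ is an ordinary compact Lie group.

If $cN<0$, argue in the same way with Lemma~\ref{lem:base}(ii), where $\lambda=-3N$. The even and odd dimensions now differ by $N$, and the smaller of them is $D+2|N|$. By~\eqref{eq:hyp}, padding gives a flag supermanifold of $\SU(m|n)$.

In every case, multiply the coefficients by $\lambda/(2c)>0$. By~\eqref{eq:scale} and Proposition~\ref{prop:Ric}, we obtain positive metrics $g_t$ with $\Ric(g_t)=cg_t$. The last claim of Proposition~\ref{prop:zero} shows that $t\mapsto(g_t)_+$ is injective. A multiple $\sigma g_t$ has Einstein constant $c/\sigma$, so homothetic members of the family are isometric. Lemma~\ref{lem:iso} completes the proof.
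\end{proof}

In particular, for all sufficiently large $m>n$, the positive invariant metrics with $\Ric(g)=g$ on a suitable flag supermanifold of $\SU(m|n)$ depend on at least $n/4116-363$ parameters, even after isometric metrics are identified. Ratios of coefficients are unbounded along the family. Thus the compactness theorem for invariant Einstein metrics in~\cite{BWZ04} has no analogue for $c>0$ either.

Hypothesis~\eqref{eq:hyp} concerns only the positivity of the metrics. Replacing $g_t$ by $-g_t$ changes the sign of $c$, so continuous families exist for all $m,n>D$ and every $c\neq0$. We do not know whether \emph{positive} families with $c(m-n)<0$ exist when $\min(m,n)$ is fixed and $|m-n|$ is arbitrarily large.

We have not tried to optimise $D$. By the classification in~\cite{ZGPR24}, a continuous family with $c\neq0$ requires at least three circled nodes. Our examples use many more, and the least possible number remains to be determined. Finally, the construction relies on cancellation between weights of opposite signs, so it does not decide the classical finiteness conjecture.

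\end{document}
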